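\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\restriction}}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\bigskip\textbf{\large #1}\par\nopagebreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Maximal independent sets in closed graphs:\\ every consistency strength occurs}

\bigskip
\textbf{Abstract}
\end{center}

\begin{quote}\small
For every recursively axiomatized extension $S$ of $ZF$ we find a closed, acyclic, locally countable graph $G$ such that $ZF+DC+$``$G$ has no maximal independent set'' is equiconsistent with $S$. For $\Sigma_2$ hypotheses, such as the existence of a measurable, Woodin or huge cardinal, the two directions are given by inner models and forcing. We also characterize the sentences equivalent to ``$G$ has no maximal independent set'' for a closed graph $G$. The axiom of determinacy is one of them.
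\end{quote}

\head{Introduction}

Vitali sets, MAD families and many other products of the axiom of choice are maximal independent sets in Borel graphs. Following [HwSh:1093], let $\psi(G)$ be the assertion that the graph $G$ has no maximal independent set. For the Vitali graph, and for the graph associated with MAD families, $ZF+DC+\psi(G)$ is equiconsistent with $ZFC$. Horowitz and Shelah discovered that large cardinals can be needed (see [HwSh] for the journal version):

\textbf{Theorem [HwSh:1093]:} For some Borel graph $G$, the theory $ZF+DC+\psi(G)$ has exactly the consistency strength of an inaccessible cardinal.

Their Problem 2 asks which consistency strengths can occur. Schrittesser [Schr, Question 1.6] later asked whether a measurable cardinal, or anything stronger, can be reached, even if hypergraphs are allowed. We know of no earlier example going beyond an inaccessible. A limit on what $\psi(G)$ can express was found by Schilhan:

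\textbf{Theorem [Schi, Corollary 1.2]:} Relative to $ZF$, it is consistent with $ZF+DC$ that every analytic hypergraph on a Polish space has a maximal independent set while the reals cannot be well-ordered.

We answer both questions: \emph{every} consistency strength from that of $ZF$ upwards occurs, with or without $DC$ (Theorems 3 and 4). Our graphs are closed, locally countable and acyclic. One cannot replace ``closed'' by ``open'', or ``locally countable'' by ``locally finite'' (Claim 8).

We then pass from equiconsistency to equivalence. The statements $\psi(G)$ turn out to be closed under conjunction with arbitrary $\Pi^2_1$ sentences (Theorem 11). This gives a closed graph $G$ on $2^\omega$ with $ZF\vdash\psi(G)\leftrightarrow AD$, and it determines the statements $\psi(G)$ level by level in the Borel hierarchy (Corollaries 14 and 15).

Several ingredients have precedents. The sparse edges in Definition 1 are modelled on the graph $G_0$ of Kechris, Solecki and Todorcevic [KST]. Domination was used to code $\Sigma^1_2$ statements into Borel graphs by Todorcevic and Vidny\'anszky [TV]. Claim 6 uses homogeneity in the manner of Solovay, as does [HwSh:1093], and Claim 7 is folklore. The step from Theorem 3 to Theorem 4 is the Friedman--Goldfarb--Harrington theorem (see [Vi]). Definition 10 is an infinite version of a reduction of satisfiability to independent domination in finite graphs (see [Ir]).

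\textbf{Conventions:} The vertex set of a graph is a closed subset of $\omega^\omega$, or of a space recursively homeomorphic to it. A graph is \emph{closed} if its edge relation together with the diagonal is closed, and \emph{open} if its edge relation is open. When $\psi(G)$ is treated as a sentence, $G$ is given by a recursive Borel code which $ZF$ proves to be a code of a graph. An independent set is maximal iff every vertex outside it has a neighbour in it. Adding vertices without neighbours does not affect $\psi(G)$. The universe of sets is $\mathbf V$.

\head{The main result}

For a tree $T$ on $2\times2\times\omega$ and $x,y\in2^\omega$, put
\[
T_{x,y}=\{r\in\omega^{<\omega}:(x\res|r|,\,y\res|r|,\,r)\in T\}.
\]
Let $\sigma_T$ be the $\Sigma^1_3$ statement ``there is $x$ such that for every $y$, the tree $T_{x,y}$ has an infinite branch''.

\textbf{Definition 1:} Given such a tree $T$, we define a graph $G_T$.

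a. Fix a recursive list $((u_k,v_k,s_k,t_k):k<\omega)$ of the quadruples $(u,v,s,t)$ such that $u,v\in\omega^{<\omega}$ have the same length and $s,t\in2^{<\omega}$ are incomparable. Each quadruple is listed infinitely often.

b. The set of \emph{labels} is the countable discrete space
\[
\Lambda=2^{<\omega}\cup\{c_*\}\cup\{c_k,d_k,e_k:k<\omega\},
\]
where $c_*,c_k,d_k,e_k$ are distinct new symbols. The labels $c_*$ and $c_k$ are called \emph{guards}. Fix a recursive list $((o_k,g_k):k<\omega)$ of the pairs $(o,g)$ with $o\in\omega^{<\omega}$ and $g$ a guard. Again each pair is listed infinitely often.

c. For $x\in2^\omega$ and $z\in\omega^\omega$, call $s\in2^n$ \emph{dead at} $(x,z)$ if there is no $r\in\omega^n$ such that $(x\res n,s,r)\in T$ and $r(i)\le z(i)$ for all $i<n$.

d. The vertex set of $G_T$ is $2^\omega\times\omega^\omega\times\Lambda$. Only vertices with the same first coordinate are joined. Fixing this coordinate $x$ and writing $(z,l)$ for $(x,z,l)$, we join, for all $z,w\in\omega^\omega$ and $k<\omega$:
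\begin{enumerate}
\item $(z,c_*)$ to $(z,s)$, whenever $s$ is dead at $(x,z)$;
\item $(z,s_k)$ to $(z,d_k)$, \ $(z,d_k)$ to $(z,c_k)$, \ and $(z,c_k)$ to $(z,e_k)$;
\item $(u_k\cat\langle4k\rangle\cat w,\ e_k)$ to $(v_k\cat\langle4k+1\rangle\cat w,\ t_k)$;
\item $(o_k\cat\langle4k+2\rangle\cat w,\ g_k)$ to $(o_k\cat\langle4k+3\rangle\cat w,\ g_k)$.
\end{enumerate}

The edges (4) will keep generic guards out of a definable independent set. If the set is maximal, each of these guards must have a neighbour in it. The guards $c_k$ then make the set describe a single real $y$, and the guard $c_*$ tests whether $T_{x,y}$ is well-founded.

\textbf{Claim 2 $(ZF)$:} $G_T$ is locally countable, closed and acyclic.

\textbf{Proof:} An edge preserves $x$ and changes only finitely many values of $z$, so every connected component is countable. Call the edges (1) and (2) \emph{vertical}. Call the edges (3) and (4) \emph{horizontal}, of \emph{level} $|u_k|$ and $|o_k|$ respectively.

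To check that $G_T$ is closed we may fix the labels of the two endpoints. Being dead is a clopen condition on $(x,z)$, so the vertical edges form a closed set. So do the edges (3), as the labels determine $k$. Suppose that a sequence of edges (4) converges to a pair of distinct vertices $(x,z,g),(x,z',g)$, and fix $n$ with $z(n)\neq z'(n)$. Eventually the edges in the sequence have level $n$ and index $k=\lfloor z(n)/4\rfloor$. Hence the limit is an edge.

For fixed $x$ and $z$, the vertical edges form a subgraph of a tree on $\Lambda$ with root $c_*$. A cycle must therefore contain a horizontal edge. Choose one of maximal level $n$, and let $2j,2j+1$ be the values of $z(n)$ at its endpoints. No edge of the cycle changes $z$ above $n$, so all its vertices have the same tail $w$ above $n$. Vertical edges and edges of smaller level preserve $z(n)$. For the given $x$ and $w$, only one horizontal edge of level $n$ has an endpoint with $z(n)=2j$. Thus the cycle passes exactly once between the set of vertices with $z(n)=2j$ and its complement, which is impossible. $\square$

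In the next theorem $\Sigma_2$ refers to the L\'evy hierarchy. Over $ZFC$, every assertion of the form ``some $\mathbf V_\delta$ satisfies $\chi$'' is $\Sigma_2$. This covers the existence of an inaccessible, Mahlo, weakly compact, measurable, Woodin, superstrong or huge cardinal, and of infinitely many Woodin cardinals.

\textbf{Theorem 3:} For every $\Sigma_2$ sentence $\varphi$ there is a recursive tree $T$ such that:

a. $ZF+\psi(G_T)$ proves that $L[A]\models\varphi$ for some set of ordinals $A$.

b. $ZFC+\varphi$ proves that some set forcing forces $L(\R)\models DC+\psi(G_T)$.

In particular, $ZF+\psi(G_T)$, $ZF+DC+\psi(G_T)$ and $ZFC+\varphi$ are equiconsistent.

\textbf{Theorem 4:} For every recursively axiomatized theory $S\supseteq ZF$ there is a recursive tree $T$ such that, provably in Peano arithmetic, $ZF+\psi(G_T)$, $ZF+DC+\psi(G_T)$ and $S$ are equiconsistent.

The two theorems rest on three claims.

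\textbf{Claim 5 $(ZF)$:} If $\sigma_T$ fails, then $G_T$ has a maximal independent set.

\textbf{Claim 6 $(ZFC)$:} Assume $\sigma_T$, and let $\mathbb P$ be the finite support iteration of Hechler forcing of length $\omega_1$. Then $\mathbb P$ forces that no maximal independent set of $G_T$ is definable from ordinals and a real.

\textbf{Claim 7:} For every $\Sigma_2$ sentence $\varphi$ there is a recursive tree $T$ such that:

a. $ZF+\sigma_T$ proves that $L[A]\models\varphi$ for some set of ordinals $A$.

b. $ZFC+\varphi$ proves that $Coll(\omega,\gamma)$ forces $\sigma_T$ for some ordinal $\gamma$.

\textbf{Proof of Claim 5:} Fix $x$. There is $y$ for which $T_{x,y}$ is well-founded. By Shoenfield absoluteness, which is a theorem of $ZF$, there is such a $y$ in $L[x]$. Take the $<_{L[x]}$-least one. We shall define from $x$ and $y$ a maximal independent subset of $\{x\}\times\omega^\omega\times\Lambda$. The union of these sets over all $x$ is then as required.

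Let $X_0$ consist of the vertices $(z,l)$ whose label belongs to
\[
\{s:s\subset y\}\cup\{d_k:s_k\not\subset y\}\cup\{e_k:s_k\subset y\}.
\]
An edge not involving a guard has labels $s_k,d_k$ or $e_k,t_k$. Since $s_k$ and $t_k$ are incomparable, $X_0$ is independent.

Every $(z,c_k)$ has a neighbour in $X_0$, namely $(z,d_k)$ or $(z,e_k)$. By K\"onig's lemma for subtrees of $\omega^{<\omega}$, only finitely many nodes of $T_{x,y}$ lie pointwise below $z$. So some $y\res n$ is dead at $(x,z)$, and $(z,c_*)$ has a neighbour in $X_0$. If $s\not\subset y$, then $s\ne\emptyset$, so $s=s_k$ for some $k$, and $(z,s)$ has the neighbour $(z,d_k)\in X_0$. If $(z,d_k)\notin X_0$, it has the neighbour $(z,s_k)\in X_0$.

Thus a vertex outside $X_0$ with no neighbour in $X_0$ has a label of the form $e_k$. No two such vertices are adjacent, and adding all of them to $X_0$ gives a maximal independent set. $\square$

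\textbf{Proof of Claim 6:} A condition in Hechler forcing $\mathbb D$ is a pair $(u,f)\in\omega^{<\omega}\times\omega^\omega$. Conditions are ordered by inclusion of the sets
\[
[u,f]=\{z\in\omega^\omega:u\subset z\text{ and }z(n)\ge f(n)\text{ for all }n\ge|u|\}.
\]
A generic real $h$ corresponds to the filter $\{(u,f):h\in[u,f]\}$. We shall use the standard factorization $\mathbb P\cong\mathbb P_\alpha*\dot{\mathbb D}*\dot{\mathbb P}$ for $\alpha<\omega_1$, in which the last factor is the iteration as defined in the intermediate model. We also need the following two facts.

$(*)_1$ Let $h$ be Hechler generic over $M$, and let $C$ be the set of reals differing from $h$ in finitely many places. Every $z\in C$ is Hechler generic over $M$, with $M[z]=M[h]$. Moreover, $C$ meets $[u,f]$ for every condition $(u,f)\in M$.

Indeed, if $|u|=|v|$, then replacing $u$ by $v$ is an isomorphism between the parts of $\mathbb D$ below $(u,0)$ and below $(v,0)$. The last assertion holds because $h$ eventually dominates $f$.

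$(*)_2$ The trivial condition of $\mathbb P$ decides every statement with parameters in the ground model.

To see this, let $p,q\in\mathbb P$ and let $(h_\alpha:\alpha<\omega_1)$ be a generic sequence whose filter contains $p$. By $(*)_1$ and the factorization, a finite change of one $h_\alpha$ gives another generic sequence with the same generic extension. Go through the support of $q$ in increasing order. At $\alpha$, change $h_\alpha$ finitely so that it lies in the set given by $q(\alpha)$, evaluated using the already changed coordinates below $\alpha$. The filter of the resulting sequence contains $q$. So $p$ and $q$ cannot force contradictory statements about ground model parameters.

Now let $x\in\mathbf V$ witness $\sigma_T$, and let $(h_\alpha:\alpha<\omega_1)$ be generic. Suppose that in the extension $X$ is a maximal independent set definable from ordinals and a real. By the countable chain condition, this real belongs to $M=\mathbf V[(h_\beta:\beta<\alpha)]$ for some $\alpha<\omega_1$. Let $C$ be the set of finite modifications of $h_\alpha$. We consider only vertices with first coordinate $x$, which we omit.

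For each $z\in C$, the final model is an extension of $M[z]=M[h_\alpha]$ by the $\mathbb P$ of that model. By $(*)_2$, there is a formula $\chi$ with parameters in $M$ such that for all $z\in C$ and $l\in\Lambda$,
\[
(z,l)\in X\iff M[z]\models\chi(z,l).
\]
Namely, $\chi(z,l)$ says that $\mathbb P$ forces $(x,z,l)$ to satisfy the definition of $X$. The forcing theorem for $\mathbb D$ over $M$ now yields:

$(*)_3$ If $z\in C$ and $(z,l)\in X$, then there is $f\in M$ such that for all large enough $n$, we have $z\in[z\res n,f]$, and $(z',l)\in X$ for all $z'\in C\cap[z\res n,f]$.

\textbf{Step I:} If $z\in C$ and $g$ is a guard, then $(z,g)\notin X$.

Otherwise take $f,n$ as in $(*)_3$. Choose $k\ge f(n)$ with $(o_k,g_k)=(z\res n,g)$, and let $w=\langle z(n+1),z(n+2),\dots\rangle$. Both $o_k\cat\langle4k+2\rangle\cat w$ and $o_k\cat\langle4k+3\rangle\cat w$ lie in $C\cap[z\res n,f]$. Hence $X$ contains both ends of an edge (4), a contradiction.

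\textbf{Step II:} The set $B=\{s\in2^{<\omega}:(z,s)\in X\text{ for some }z\in C\}$ is a chain and belongs to $M$.

By $(*)_1$, $s\in B$ iff some condition in $\mathbb D^M$ forces $\chi(\dot h,s)$, where $\dot h$ names the generic real. So $B\in M$.

Suppose that $(z,s),(z',t)\in X$, where $z,z'\in C$ and $s,t$ are incomparable. Apply $(*)_3$ to these vertices to obtain $f$ and $f'$. Take $n$ large enough for both, and such that $z$ and $z'$ have the same tail $w$ above $n$. Choose $k\ge f(n),f'(n)$ with $(u_k,v_k,s_k,t_k)=(z\res n,z'\res n,s,t)$, and put
\[
z_0=u_k\cat\langle4k\rangle\cat w,\qquad z_1=v_k\cat\langle4k+1\rangle\cat w.
\]
By $(*)_3$, both $(z_0,s_k)$ and $(z_1,t_k)$ are in $X$. Their respective neighbours $(z_0,d_k)$ and $(z_0,e_k)$ are therefore outside $X$. By Step I, so are $(z_0,c_k)$ and all its other neighbours. This contradicts the maximality of $X$.

\textbf{Step III:} By Step II, there is $y\in2^\omega\cap M$ extending every member of $B$. By Shoenfield absoluteness $x$ still witnesses $\sigma_T$ in $M$, so $T_{x,y}$ has an infinite branch $r\in M$. By $(*)_1$ there is $z\in C\cap[\emptyset,r]$. No initial segment of $y$ is dead at $(x,z)$, and hence no member of $B$ is. Together with Step I, this shows that neither $(z,c_*)$ nor any of its neighbours is in $X$. So $X$ is not maximal. $\square$

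\textbf{Proof of Claim 7:} Write $\varphi$ as $\exists a\forall b\,\theta(a,b)$ with $\theta$ bounded. For $x\in2^\omega$, let $P(x)$ be the conjunction of the following:

(i) $x$ codes a structure on $\omega$ isomorphic to $(L_\gamma[A],\in,A,a)$ for some limit ordinal $\gamma$, some $A\subseteq\gamma$ and some $a\in L_\gamma[A]$.

(ii) For these $\gamma,A,a$, we have $\theta(a,b)$ whenever $\beta\ge\gamma$ is a countable limit ordinal and $b\in L_\beta[A]$.

Clause (i) says that the coded structure is well-founded and satisfies the usual first-order description of a limit level of $L[A]$, with $A$ consisting of ordinals. So it is $\Pi^1_1$. Given (i), clause (ii) says that whenever a real codes an end extension of this structure which satisfies the same description and adds no elements to $A$, the extension is ill-founded or satisfies $\forall b\,\theta(a,b)$. Here we use that $L_\beta[A]$ is countable for countable $\beta$, which needs no choice. Thus $P(x)$ has the form $\forall y\exists r$ followed by an arithmetical formula. Kleene's normal form theorem gives a recursive $T$ such that, provably in $ZF$, $P(x)$ holds iff $T_{x,y}$ has an infinite branch for every $y$.

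a. Assume $P(x)$, and suppose that $\neg\theta(a,b)$ for some $b\in L_\beta[A]$, where $\beta\ge\gamma$ is any limit ordinal. Using the canonical well-ordering, form the Skolem hull of $L_\gamma[A]\cup\{b\}$ in $(L_\beta[A],\in,A)$. This hull is countable. The collapsing map is the identity on $L_\gamma[A]$, so by condensation the collapse is $L_{\beta'}[A]$ for a countable limit $\beta'\ge\gamma$. This contradicts (ii). Hence $L[A]\models\varphi$.

b. Let $a$ witness $\varphi$. By choice there is a set of ordinals $A$ with $a\in L[A]$. Take a limit $\gamma$ with $A\subseteq\gamma$ and $a\in L_\gamma[A]$. Forcing does not change $L[A]$, so after $\gamma$ is made countable, any code of $(L_\gamma[A],\in,A,a)$ satisfies $P$. $\square$

\textbf{Proof of Theorem 3:} Take $T$ from Claim 7. Clause (a) follows from Claims 5 and 7(a). For (b), force $\sigma_T$ by Claim 7(b) and then force with $\mathbb P$. The $L(\R)$ of a model of $ZFC$ satisfies $ZF+DC$, and each of its elements is definable from ordinals and a real. Being a maximal independent set of $G_T$ is absolute between transitive models with the same reals. By Claim 6, $L(\R)\models\psi(G_T)$. $\square$

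\textbf{Proof of Theorem 4:} Fix a primitive recursive axiomatization of $S$ which includes that of $ZF$. We recall the Friedman--Goldfarb--Harrington argument. By the diagonal lemma, there is a $\Sigma^0_1$ sentence $\rho$ equivalent in Peano arithmetic to
\begin{center}
``some $p$ codes a proof of a contradiction from $S$,\\ and no $q<p$ codes a proof of $\rho$ from $ZFC$''.
\end{center}
Argue in Peano arithmetic. If $S$ is inconsistent, then either $ZFC\vdash\rho$, or $\rho$ is true and again $ZFC\vdash\rho$, by $\Sigma^0_1$-completeness. Conversely, suppose that $q$ codes a proof of $\rho$ from $ZFC$ while $S$ is consistent. Then $ZFC$ verifies that $q$ codes such a proof and that no $p\le q$ codes a proof of a contradiction from $S$. So $ZFC\vdash\neg\rho$. Thus $ZFC$ is inconsistent, and hence so are $ZF$ and $S$, a contradiction.

Therefore $S$ is equiconsistent with $ZFC+\neg\rho$. An arithmetical sentence is $\Sigma_2$ over $ZF$, so Theorem 3 applies to $\neg\rho$. The resulting relative consistency proofs, by inner models and forcing, formalize in Peano arithmetic as usual. $\square$

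The next two claims show that the theorems are sharp. The first is elementary, and its locally finite case goes back to [KST].

\textbf{Claim 8 $(ZF)$:} Every open graph and every locally finite graph has a maximal independent set.

\textbf{Proof:} Let $G$ be open, and list the basic clopen subsets of $\omega^\omega$ as $(N_n:n<\omega)$. We build increasing finite independent sets $D_n$, starting with $D_0=\emptyset$. The vertices in $N_n$ with no neighbour in $D_n$ form a closed set. If it is nonempty, add its leftmost point to $D_n$ to get $D_{n+1}$. Otherwise let $D_{n+1}=D_n$. As $G$ is open, the closure $X$ of $\bigcup_nD_n$ is independent. If a vertex $p$ has no neighbour in $X$, then every $N_n$ containing $p$ meets $D_{n+1}$, so $p\in X$.

If $G$ is locally finite, colour each vertex by its shortest initial segment that none of its neighbours extends. There are countably many colour classes, and each is independent. Go through them in order, adding at each stage all vertices of the class which have no neighbour among those already chosen. $\square$

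\textbf{Claim 9:} For every Borel graph $G$ there is a $\Sigma_2$ sentence $\varphi_G$ such that $ZFC+\varphi_G$ proves $L(\R)\models DC+\psi(G)$, and $ZF+DC+\psi(G)$ proves that some set forcing over $L(\R)$ forces $AC+\varphi_G$.

\textbf{Proof:} Under $ZFC$, every set of reals in $L(\R)$ belongs to $L_{\mathfrak c^+}(\R)$. So ``$L(\R)\models\psi(G)$'' can be verified in a rank initial segment of the universe, and is equivalent to a $\Sigma_2$ sentence $\varphi_G$. Now assume $ZF+DC+\psi(G)$. Then $L(\R)$ satisfies the same theory. Forcing over it with the countable partial maps from $\omega_1$ to $\R$ adds no reals and gives a model of $ZFC$ with the same $L(\R)$. $\square$

\textbf{Remark:} Clause (b) of Theorem 3 cannot be added to Theorem 4 in general. Its conclusion is a $\Sigma_2$ statement, so it reflects to $\mathbf V_\kappa$ if $\kappa$ is supercompact. Hence if $S=ZFC+$``there is a supercompact cardinal'' proves this conclusion for a graph $G$, then $S$ proves the consistency of $ZF+DC+\psi(G)$. By G\"odel's second incompleteness theorem, the two theories are then not provably equiconsistent, unless $S$ is inconsistent.

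\head{The statements of the form $\psi(G)$}

A sentence is $\Pi^2_1$ if it has the form $(\forall A\subseteq2^\omega)\,\chi(A)$, where $\chi$ is a sentence of second-order arithmetic with a predicate for $A$. Examples are $AD$, ``every subset of $2^\omega$ has the Baire property'', and $\psi(G)$ for Borel $G$.

Throughout this section, $\Gamma$ is either the class of closed graphs or the class of graphs with a $\mathbf\Pi^0_\alpha$ edge relation, where $\alpha\ge2$ is a fixed provably recursive ordinal. The arguments relativize to a real parameter, and then they cover all countable $\alpha\ge 2$ and all Borel graphs.

\textbf{Definition 10:} a. A \emph{clause system} is a tuple $\mathcal S=(I,W,Q,R)$, where $I$ and $Q$ are closed subsets of $2^\omega$, $W$ is a closed set with $I\times\{0\}\subseteq W\subseteq I\times2$, and $R\subseteq Q\times W$ is closed. The sections $R_q$, for $q\in Q$, are its \emph{clauses}. A \emph{solution} is a function $Y:I\to2$ which, as a set of pairs, is contained in $W$ and meets every clause.

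b. Given also a graph $H$ with vertex set $V_H$, let $G(\mathcal S,H)$ be the graph on the disjoint union of $W$ and $Q\times V_H$ in which we join:
\begin{enumerate}
\item $(i,0)$ to $(i,1)$, whenever $(i,1)\in W$;
\item $(q,h)$ to every element of $R_q$;
\item $(q,h)$ to $(q,h')$, whenever $h$ and $h'$ are adjacent in $H$.
\end{enumerate}

\textbf{Theorem 11:} For every $H\in\Gamma$ and every $\Pi^2_1$ sentence $\theta$ there is $G\in\Gamma$ such that
\[
ZF\vdash\ \psi(G)\leftrightarrow(\psi(H)\wedge\theta).
\]
If the vertex set of $H$ is $2^\omega$, then so is that of $G$.

The edges (1) and (2) form closed sets, so $G(\mathcal S,H)\in\Gamma$ whenever $H\in\Gamma$. If $V_H=2^\omega$, the vertex set of $G(\mathcal S,H)$ is a copy of a closed subset of $2^\omega$, and the remaining points can be added as vertices without neighbours. It is therefore enough to prove the following.

\textbf{Claim 12 $(ZF)$:} $G(\mathcal S,H)$ has a maximal independent set iff $H$ has one or $\mathcal S$ has a solution.

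\textbf{Claim 13:} For every $\Pi^2_1$ sentence $\theta$ there is an effectively closed clause system $\mathcal S$ such that, provably in $ZF$, $\mathcal S$ has a solution iff $\theta$ fails.

\textbf{Proof of Claim 12:} A solution of $\mathcal S$ is itself a maximal independent set. If $B$ is a maximal independent set of $H$, let $Y=I\times\{0\}$. Then
\[
Y\cup\{(q,h):R_q\cap Y=\emptyset,\ h\in B\}
\]
is a maximal independent set of $G(\mathcal S,H)$.

Conversely, let $X$ be a maximal independent set. If $X$ misses some clause $R_q$, then every $(q,h)\notin X$ has a neighbour in $X$ of the form $(q,h')$. So $\{h:(q,h)\in X\}$ is a maximal independent set of $H$. Otherwise $X\cap W$ is a partial function from $I$ to $2$ meeting every clause, and extending it by the value $0$ gives a solution. $\square$

\textbf{Proof of Claim 13:} Write $\neg\theta$ as $\exists A\,\chi(A)$, using a relational language for arithmetic. We first remove the number variables. Replace each of them by a variable ranging over $2^\omega\setminus\{0^\omega\}$, where a real stands for the position of its first $1$. Consider an atomic formula not involving $A$. The tuples at which its number arguments differ from $0^\omega$ and the formula is false form an effectively open set. We replace the formula by membership in the complement of this set. The condition of being equal to $0^\omega$, needed to restrict the quantifiers, is effectively closed as well.

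We may thus assume that $\chi$ is a sentence in variables $x_0,\dots,x_{m-1}$ ranging over $2^\omega$. It is built with $\neg,\vee,\exists$ from formulas $x_i\in A$ and $\bar x\in K$, where the sets $K$ are effectively closed in $Z=(2^\omega)^m$.

Let $\Phi$ be the finite set of subformulas of $\chi$, and let $I=\Phi\times Z$. Write $\eta^j(\bar p)$ for $((\eta,\bar p),j)\in I\times2$, to be read as ``$\eta$ has truth value $j$ at $\bar p$''. Obtain $W$ from $I\times2$ by deleting $\eta^1(\bar p)$ whenever $\eta$ is $\bar x\in K$ and $\bar p\notin K$. Write $\bar p\sim_i\bar q$ if the two tuples agree outside coordinate $i$. The clauses are the intersections with $W$ of the following sets:
\begin{enumerate}
\item $\{\eta^1(\bar p)\}$, if $\eta$ is $\bar x\in K$ and $\bar p\in K$.
\item $\{\eta^0(\bar p),\zeta^1(\bar q)\}$, if $\eta$ is $x_i\in A$, $\zeta$ is $x_j\in A$ and $p_i=q_j$.
\item $\{\eta^0(\bar p),\zeta^0(\bar p)\}$ and $\{\eta^1(\bar p),\zeta^1(\bar p)\}$, if $\eta$ is $\neg\zeta$.
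\item $\{\eta^0(\bar p),\zeta^1(\bar p),\xi^1(\bar p)\}$, $\{\zeta^0(\bar p),\eta^1(\bar p)\}$ and $\{\xi^0(\bar p),\eta^1(\bar p)\}$, if $\eta$ is $\zeta\vee\xi$.
\item $\{\eta^0(\bar p)\}\cup\{\zeta^1(\bar q):\bar q\sim_i\bar p\}$, and $\{\zeta^0(\bar q),\eta^1(\bar p)\}$ for each $\bar q\sim_i\bar p$, if $\eta$ is $\exists x_i\,\zeta$.
\item $\{\chi^1(\bar p)\}$.
\end{enumerate}
These are finitely many families, each indexed by an effectively closed subset of $Z$ or $Z^2$. Let $Q$ be the disjoint union of the index sets. The relation $R$ of membership in a clause is effectively closed.

If $\chi(A)$ holds, then assigning to $(\eta,\bar p)$ the truth value of $\eta$ at $\bar p$ gives a solution. Conversely, let $Y$ be a solution. Let $A$ be the set of all $p_i$ such that $Y(x_i\in A,\bar p)=1$, where $\bar p\in Z$ and the formula $x_i\in A$ is in $\Phi$. By (1), (2) and the definition of $W$, the function $Y$ gives the correct truth values to the atomic formulas. By (3)--(5) and induction it does so for all of $\Phi$. By (6), $\chi(A)$ holds. $\square$

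\textbf{Corollary 14:} There are closed graphs $G_{AD}$ and $G_{BP}$ on $2^\omega$ such that, in $ZF$, $\psi(G_{AD})$ is equivalent to $AD$, and $\psi(G_{BP})$ is equivalent to ``every subset of $2^\omega$ has the Baire property''.

\textbf{Proof:} Let $H$ be the Hamming graph, which joins two points of $2^\omega$ when they differ in exactly one coordinate. It is closed. Since $AD$ implies that all sets have the Baire property, by Theorem 11 it suffices to show that no maximal independent set $B$ of $H$ has the Baire property. If $B$ were comeagre in a basic open set $[s]$, flipping coordinate $|s|$ would produce an edge inside $B$. If $B$ were meagre, then $B$ and its images under the flips of single coordinates could not cover $2^\omega$, contrary to maximality. $\square$

\textbf{Corollary 15:} There is $U_\Gamma\in\Gamma$ such that the following are equivalent for every sentence $\theta$:

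a. $\theta$ is equivalent in $ZF$ to $\psi(G)$ for some $G\in\Gamma$.

b. $\theta$ is equivalent in $ZF$ to a $\Pi^2_1$ sentence, and $ZF\vdash\theta\to\psi(U_\Gamma)$.

The same holds with $ZF+DC$ in place of $ZF$.

\textbf{Proof:} Let $D\subseteq2^\omega\times(\omega^\omega)^2$ be the standard universal closed set, or the standard universal $\mathbf\Pi^0_\alpha$ set, according to $\Gamma$. Let $U_\Gamma$ join $(c,p)$ to $(c,p')$ when $p\ne p'$ and both $(c,p,p')$ and $(c,p',p)$ are in $D$. Up to vertices without neighbours, every $G\in\Gamma$ is a section of $U_\Gamma$. There are no edges between different sections, so $\psi(G)$ implies $\psi(U_\Gamma)$. This shows that (a) implies (b). The converse is Theorem 11 with $H=U_\Gamma$. $\square$

The requirement that $\theta$ imply $\psi(U_\Gamma)$ cannot be weakened to the requirement that $\theta$ rule out a well-ordering of the reals. Indeed, ``the reals cannot be well-ordered'' is $\Pi^2_1$, and by Schilhan's theorem it implies $\psi(G)$ for no Borel graph $G$.

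\head{Open problems}

The graph $U_\Gamma$ in Corollary 15 depends on the Borel class, and we have not determined whether this dependence eventually disappears.

\textbf{Problem 1:} Is there a Borel graph $U$ such that, in $ZF+DC$, if $U$ has a maximal independent set then every Borel graph has one?

The graphs of Theorem 3 are locally countable, while those of Corollary 14 are not.

\textbf{Problem 2:} Which sentences are equivalent to $\psi(G)$ for a locally countable Borel graph $G$? Is $AD$ among them?

\head{References}

[HwSh:1093] Haim Horowitz and Saharon Shelah, Maximal independent sets in Borel graphs and large cardinals, arXiv:1606.04765.

[HwSh] Haim Horowitz and Saharon Shelah, On the non-existence of mad families, Arch. Math. Logic \textbf{58} (2019), 325--338.

[Ir] R. W. Irving, On approximating the minimum independent dominating set, Inform. Process. Lett. \textbf{37} (1991), 197--200.

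[KST] A. S. Kechris, S. Solecki and S. Todorcevic, Borel chromatic numbers, Adv. Math. \textbf{141} (1999), 1--44.

[Schi] Jonathan Schilhan, Maximal sets without choice, arXiv:2208.00923.

[Schr] David Schrittesser, Maximal discrete sets, arXiv:2012.14638.

[TV] Stevo Todorcevic and Zolt\'an Vidny\'anszky, A complexity problem for Borel graphs, Invent. Math. \textbf{226} (2021), 225--249.

[Vi] Albert Visser, Faith \& falsity, Ann. Pure Appl. Logic \textbf{131} (2005), 103--131.

\end{document}
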